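# Optimal Quantum Frequency Mixing in a Ladder Four-Level System, with and without Light Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum frequency mixing lets a signal at detuning $\Delta$ split the transparency peaks of a ladder four-level atom a second time. In this paper we bound this splitting over all drive waveforms of given rms Rabi frequency $\Omega$, without expanding in $r=\Omega/\Delta$. For a signal of unknown phase, the splitting per unit signal Rabi frequency is at most $r/2$ for $r\le1$ and $r^2/(1+r^2)$ for $r\ge1$. The second value is attained. At weak drive the optimum is $r/2-r^3/8+O(r^4)$, and a closed-form waveform reaches it to this order. We then require the resonances to have no light shift at any order in the drive amplitude. For phase-stepped waveforms this lowers the weak-drive optimum by exactly the factor $[1/2+3\sqrt3/(8\pi)]^{1/2}\approx0.841$. The limit is approached by six-phase waveforms whose pulse area tours a tree with $120^\circ$ junctions. A second family of shift-free drives approaches the full resonant splitting at high power.

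## I. INTRODUCTION

A ladder four-level atom measures a resonant microwave field through the Autler-Townes splitting (ATS) of its electromagnetically induced transparency (EIT) peak [1,2]. Away from resonance the linear response disappears, and an applied drive is needed to restore it. Established choices are a strong tone near the signal frequency [3–5] and a drive that places a Mollow sideband on the signal [6–8].

Quantum frequency mixing (QFM) [9] is another choice. Xiao and Wang [10,11] applied a resonant local oscillator (LO) and a far-detuned bias to the two upper levels. They found that the signal splits each ATS peak again, producing a double-ATS. In Ref. [11] they also modulated the LO and read the signal phase from the peak distance and the linewidths.

Their scheme has two limitations. It is perturbative, and in their example the splitting is about 5% of the resonant one. Its resonance is also set by the LO amplitude, so a nonuniform drive shifts it from atom to atom.

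Parts of both problems have been studied for spin sensors. Particular modulations have been compared under power limits [12]. For a spin with bounded three-axis control, Sun, Wang and Chen [13] optimized the sensing of a transverse field of known direction numerically and estimated the long-time limit. Rotary echoes [14,15] and phased continuous drives [16] suppress amplitude errors. These works do not bound the response over all waveforms, with or without immunity to amplitude errors.

In this paper we prove such bounds and construct drives that reach them. The main result is the exact weak-drive cost of removing the light shift to all orders, together with the waveforms that achieve it.

Section II gives the spectrum for a general drive. Section III bounds the splitting at fixed power, Sec. IV treats drives without light shifts, and Sec. V discusses what remains open. The proofs are in the appendices.

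## II. TRANSMISSION SPECTRA FOR A GENERAL DRIVE

We use the model of Ref. [11], with the LO and bias replaced by a general complex envelope $u(t)$:

$$
H=-\frac{\hbar}{2}\Big[\Omega_p|1\rangle\langle2|+\Omega_ce^{i\Delta_ct}|2\rangle\langle3|+\big(u(t)+\Omega_se^{i(\Delta t+\varphi)}\big)|3\rangle\langle4|+\mathrm{h.c.}\Big].\tag{1}
$$

Here $\Omega_p$, $\Omega_c$ and $\Omega_s$ are the Rabi frequencies of the probe, control and signal. Level $|2\rangle$ decays at rate $\Gamma$, and each upper level at rate $2\gamma>0$. We take $\Delta>0$, since the other sign follows by complex conjugation.

The envelope is bounded, piecewise continuous, and periodic up to a factor $e^{i\nu t}$. An overline denotes a long-time average. By Floquet's theorem, all averages used below exist. The drive strength is measured by

$$
\Omega^2=\overline{|u|^2},\qquad r=\Omega/\Delta .
$$

Let $U(t)$ be the propagator of the upper pair under $u$ alone. For a line center $\Delta_0$, write $\Delta_c=\Delta_0+\delta$ and define

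$$
S_\varphi(t)=U^\dagger\big(e^{i(\Delta t+\varphi)}|3\rangle\langle4|+\mathrm{h.c.}\big)U,\qquad v(t)=e^{-i\Delta_0t}U^\dagger|3\rangle .\tag{2}
$$

The average $\overline{S_\varphi}$ is Hermitian and traceless. Let its eigenvalues be $\pm G(\varphi)$ and its eigenvectors $|\pm\rangle$, and put $w_\pm=|\langle\pm|\overline v\rangle|^2$.

Suppose that the probe is weak and that $S_\varphi$ and $v$ oscillate quickly compared with $\Gamma,\gamma,\Omega_c,\Omega_s$ and $\delta$. Then (see Appendix A, which also bounds the error)

$$
\rho_{21}=i\Omega_p\left[\Gamma+\frac{\Omega_c^2}{2}\sum_\pm\frac{w_\pm}{\gamma-i(\delta\pm G\Omega_s/2)}\right]^{-1}.\tag{3}
$$

This holds at every $r$. The probe transmission is $\exp[-\mathcal K\,\mathrm{Im}\rho_{21}]$, where $\mathcal K$ is fixed by the cell and the probe.

A line with both weights nonzero is therefore a doublet. When the doublet is well resolved and $\gamma$ is small, its peak distance and half-widths are

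$$
\Delta f=G(\varphi)\,\Omega_s,\qquad \Gamma_\pm=\frac{\Omega_c^2w_\pm}{2\Gamma}.\tag{4}
$$

We call $G$ the gain. A resonant signal with no drive has $G=1$. For $u=\Omega_L+\Omega_1e^{i\Delta_1t}$ with $|\Delta_1-\Delta|=\Omega_L$, the second-order result of Ref. [11] is $G\approx\Omega_1(1/4\Delta_1+1/4\Delta)$.

Two values of the gain matter. The maximum over $\varphi$, $G_{\max}$, applies when the drive can be locked to the signal phase. The minimum, $G_{\min}$, is guaranteed for a signal of unknown phase, which is the setting of QFM.

## III. THE LARGEST GAIN AT FIXED DRIVE POWER

Every drive obeys (see Appendix B)

$$
G_{\max}\le\frac{r}{\sqrt{1+r^2}},\tag{5}
$$

$$
G_{\min}\le\frac{G_{\max}+G_{\min}}2\le F(r)\equiv\begin{cases}r/2,&r\le1,\\ r^2/(1+r^2),&r\ge1.\end{cases}\tag{6}
$$

Equation (5) is an equality for $u=\Omega e^{i\Delta t}$. Thus no waveform improves on the AC Stark receiver [3–5] for a phase-locked signal.

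The Mollow-sideband tone

$$
u=\Omega e^{i\Delta_bt},\qquad \Delta_b=\tfrac12\Delta(1-r^2),\tag{7}
$$

has $G(\varphi)=r^2/(1+r^2)$ for all $\varphi$. It is therefore optimal for $r\ge1$, although it is inefficient at small $r$.

For small $r$ we prescribe the state $\alpha|3\rangle+\beta|4\rangle$ and solve for the field, as in reverse engineering of two-level dynamics [17]. For $0<\eta\le1/4$, set

$$
\alpha=\sqrt{\tfrac12+\eta e^{i\Delta t}},\qquad
\beta=\sqrt{1-|\alpha|^2}\,\exp\!\left[i\!\int_0^t\frac{\mathrm{Im}(\alpha^*\dot\alpha)}{1-|\alpha|^2}\,dt'\right],\qquad
u=-\frac{2i\dot\alpha}{\beta}.\tag{8}
$$

This drive has exactly $G(\varphi)=\eta$ for all $\varphi$, and it needs only $r^2\le4\eta^2/(1-4\eta^2)$.

Let $G_{\rm opt}(r)$ be the supremum of $G_{\min}$ over drives with $\Omega\le r\Delta$. Using Eq. (8) for $r\le1/\sqrt3$ and Eq. (7) above that value gives $G_{\rm opt}\ge(\sqrt3/2)F$ at every $r$. At weak drive the optimum can be located more precisely (see Appendix C):

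$$
G_{\rm opt}(r)=\frac r2-\frac{r^3}{8}+O(r^4).\tag{9}
$$

The drive (8) attains both terms.

As an example, take the parameters of Ref. [11], quoted as frequencies divided by $2\pi$: $\Delta=1000$, $\Delta_1=1080$, $\Omega_1=108$ and $\Omega_L=80$. They give $r=0.134$ and $G\approx0.052$. At the same power, Eq. (8) gives at least $0.0666$, which is 28% more, and no waveform exceeds $0.0673$. The two main lines of Eq. (8) are about $\Omega^2/2\Delta\approx9$ apart instead of $80$, so this gain requires narrower optical lines.

## IV. MIXING WITHOUT LIGHT SHIFTS

Atoms at different positions see the drive $\kappa u(t)$ with different values of $\kappa$. In the example from Ref. [11], a 1% change of $\kappa$ moves the resonance by $0.8$. This exceeds the double-ATS distance of $0.52$ obtained there for $\Omega_s=10$.

We call a drive of period $T$ *shift-free* if its quasienergies are constant over some interval of $\kappa$. We call it *phase-stepped* if a period consists of finitely many segments, inside each of which $u$ either vanishes or is continuous and nonzero with constant phase. Every piecewise-constant waveform is phase-stepped.

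Consider the planar path drawn by the pulse area $\int_0^tu\,dt'$. We call the drive *retraced* if a period can be cut into finitely many intervals with two properties:

- The intervals form pairs, nested like parentheses.
- In the later interval of each pair, the path runs backward over the arc drawn in the earlier one, at any nonzero speed.

A pause counts as a pair of zero length.

Every retraced drive is shift-free, and every phase-stepped shift-free drive is retraced. This is an elementary instance of the development argument for tree-like paths [18], and we include a proof in Appendix D 1.

For a retraced drive, $U(T)=1$ at all $\kappa$. The line centers then lie at multiples of $2\pi/T$, and the gain vanishes unless $\Delta T=2\pi M$ for an integer $M\ge1$. The resonances are fixed by timing alone, although the gain still depends on $\kappa$.

Our main result is that every retraced drive, at any power, satisfies (see Appendix D 2)

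$$
G_{\max}+G_{\min}\le C_M\,r,\qquad C_M^2=\frac12+\frac{3\sqrt3}{8\pi}\Big(1-\frac1M\Big).\tag{10}
$$

The constant $C_M$ is the best possible for every $M$.

To reach it, divide time into slots of length $\pi/3\Delta$ and build the period as follows:

1. The block $B_1$ has four slots. The first two are paired with the last two.
2. The block $B_{k+1}$ consists of one slot, $B_k$, $B_1$ and one more slot. The two single slots are paired.
3. The period consists of one slot, $B_M$ and one more slot, again paired. It has $6M$ slots.

On each pair of intervals, with $m$ the time midway between them, apply

$$
u(t)=iA\,e^{i\Delta m}\sin[\Delta(t-m)].\tag{11}
$$

The drive is retraced because $u(2m-t)=-u(t)$. Since $\Delta m$ is a multiple of $\pi/3$, it uses at most six phases, and its pulse area tours a tree with $120^\circ$ junctions. It has $\Omega=C_MA$ and $G_{\max}=C_Mr+O(r^2)$.

For $M=1$, Eq. (11) is the sinusoidal rotary echo, with $C_1\approx0.707$. For $M=2$ the path is a symmetric Y, with $C_2\approx0.777$. The limit is $C_\infty\approx0.841$. At equal small gain, the sinusoidal echo therefore needs 41% more power than the limiting waveform.

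For a signal of unknown phase, apply $L$ periods of $u$, a $\pi/2$ pulse, $L$ periods of $iu$, and the reversed pulse. This sequence is again retraced. As $L\to\infty$ it gives $G(\varphi)=C_Mr/2+O(r^2)$ for every $\varphi$ (see Appendix D 3).

Let $G_{\rm sf}(r)$ be the supremum of $G_{\min}$ over phase-stepped shift-free drives with $\Omega\le r\Delta$. Equations (9) and (10) and this construction give

$$
\lim_{r\to0}\frac{G_{\rm sf}(r)}{G_{\rm opt}(r)}=\sqrt{\frac12+\frac{3\sqrt3}{8\pi}}\approx0.841 .\tag{12}
$$

Removing the light shift to all orders thus costs about 16% of the best possible splitting.

The phase readout of Ref. [11] survives. For the same sequence, at weak drive and large $L$, the central doublet has $\Gamma_\pm\propto1\mp\cos(\varphi-\pi/4)$. Its peak distance gives the signal amplitude, and its linewidth asymmetry gives one quadrature of the phase.

Shift-free drives can also have large gain. Let $k\ge4$ be even and $T=2\pi/\Delta$. Apply the tone (7) with amplitude $\sqrt k\,\Delta$ for a time $kT/(k+1)$, then retrace it $k$ times faster. The complete drive has (see Appendix D 4)

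$$
r=k,\qquad G(\varphi)=\Big(\frac{r}{1+r}\Big)^2\quad\text{for all }\varphi .\tag{13}
$$

The gain is $0.64$ at $k=4$ and tends to one.

## V. CONCLUSION AND DISCUSSION

We have extended the double-ATS of Ref. [11] to drives of any shape and strength and bounded the resulting gain. For a phase-locked signal the optimum is exact at every power. For an unknown phase it is exact for $\Omega\ge\Delta$ and known through third order at weak drive. Among phase-stepped drives without light shifts, the branched waveforms (11) give the best weak-drive gain and outperform the rotary echo.

Three questions remain open:

- At intermediate $r<1$, we have determined $G_{\rm opt}$ only within a factor $\sqrt3/2$.
- Equation (10) holds at all powers, but we have shown it to be sharp only as $r\to0$.
- Equation (10) covers retraced drives with continuously varying phase, but we proved that retracing is necessary only for phase-stepped drives.

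The results concern Eq. (1), which assumes an isolated upper pair and the rotating-wave approximation, and omits Doppler broadening. Stark modulation of the levels [19] and auxiliary levels [20] are additional resources that the bounds do not cover. Long periods also crowd the sidebands, so the optical linewidths limit the useful $M$ and $L$. Converting the gain into a field sensitivity requires a noise model for the particular device.

## APPENDIX A: DERIVATION OF EQ. (3)

To first order in $\Omega_p$, the master equation closes on $\rho_{21}$, $\rho_{31}$ and $\rho_{41}$. Substituting $(\rho_{31},\rho_{41})^{\mathsf T}=e^{-i\delta t}U(t)\,b$ gives

$$
\begin{aligned}
\dot\rho_{21}&=-\tfrac12\Gamma\rho_{21}+\tfrac i2\Omega_c\,v^\dagger b+\tfrac i2\Omega_p,\\
\dot b&=\big(i\delta-\gamma+\tfrac i2\Omega_sS_\varphi\big)b+\tfrac i2\Omega_c\,v\,\rho_{21}.
\end{aligned}\tag{A1}
$$

Write this as $\dot X=Q(t)X+f$. The averaged equation has the stationary solution $X_0=-\overline Q^{\,-1}f$. Eliminating $b$ from it gives Eq. (3).

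The error follows from a standard averaging estimate. Each entry of $S_\varphi$ and $v$ is a finite sum of periodic functions multiplied by phase factors $e^{i\mu t}$. Hence the integrals of $S_\varphi-\overline{S_\varphi}$ and $v-\overline v$ from $0$ to $t$ are bounded in norm by some $\tau_0$. The matrix $W=\int_0^t(Q-\overline Q)\,dt'$ then obeys $\|W\|\le(\Omega_c+\Omega_s)\tau_0/2$.

Put $\gamma_0=\min(\gamma,\Gamma/2)$ and $\Lambda=\Gamma/2+\gamma+|\delta|+(\Omega_c+\Omega_s)/2$. Then $Q+Q^\dagger\le-2\gamma_0$, $\|Q\|\le\Lambda$ and $\|X_0\|\le\Omega_p/2\gamma_0$. The remainder $Y=X-(1+W)X_0$ satisfies $\dot Y=QY+QWX_0$. Therefore

$$
\limsup_{t\to\infty}\|X-X_0\|\le\frac{\Omega_p}{4\gamma_0}\Big(1+\frac{\Lambda}{\gamma_0}\Big)(\Omega_c+\Omega_s)\tau_0.\tag{A2}
$$

The scaling $u(t)\to\lambda u(\lambda t)$, $\Delta\to\lambda\Delta$, $\Delta_0\to\lambda\Delta_0$ preserves $r$, $G$ and $w_\pm$, and it divides $\tau_0$ by $\lambda$. Equation (3) thus becomes exact as $\lambda\to\infty$, at any $r$.

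## APPENDIX B: DERIVATION OF EQS. (5)–(7)

From here on we use units with $\Delta=1$.

### 1. The gain in terms of one trajectory

A normalized solution $\psi=\alpha|3\rangle+\beta|4\rangle$ under the drive obeys

$$
\dot\alpha=\tfrac i2u\beta,\qquad\dot\beta=\tfrac i2u^*\alpha.\tag{B1}
$$

So does $\psi_\perp=-\beta^*|3\rangle+\alpha^*|4\rangle$. Define

$$
z=\alpha^2,\qquad p=|z|,\qquad c=2\alpha\beta^*,\qquad n=2p-1.
$$

Then $|c|^2+n^2=1$ and

$$
\dot c=-iun,\qquad |\dot z|^2=|u|^2p(1-p).\tag{B2}
$$

Put $\eta=\overline{ze^{-it}}$, $\eta'=\overline{\beta^2e^{it}}$ and $\eta_0=\overline{ce^{-it}}$. In the basis $\psi(0),\psi_\perp(0)$, the matrix $\overline{S_\varphi}$ has diagonal elements $\pm\mathrm{Re}(e^{-i\varphi}\eta_0)$. Its lower off-diagonal element is $e^{-i\varphi}\eta-e^{i\varphi}\eta'$. Hence

$$
G(\varphi)^2=[\mathrm{Re}(e^{-i\varphi}\eta_0)]^2+|e^{-i\varphi}\eta-e^{i\varphi}\eta'|^2.\tag{B3}
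$$

The derivative of a bounded function averages to zero. Applying this to $ce^{-it}$ and $ze^{-it}$ gives

$$
\eta_0=-\overline{une^{-it}},\qquad i\eta=\overline{\dot ze^{-it}}.\tag{B4}
$$

Now choose the Bloch vector of $\psi(0)$ orthogonal to the Pauli vectors of $\overline{S_0}$ and $\overline{S_{\pi/2}}$. Then $\eta_0=0$, so $G_{\max}=|\eta|+|\eta'|$ and $G_{\min}=\big||\eta|-|\eta'|\big|$.

Replacing $\psi$ by $\psi_\perp$ exchanges $|\eta|$ and $|\eta'|$. A constant phase of $\psi$ makes $\eta\ge0$. Every drive therefore has a solution with

$$
\eta=\tfrac12(G_{\max}+G_{\min}).\tag{B5}
$$

### 2. Upper bounds

For Eq. (5), take $\psi(0)$ to be the upper eigenvector of $\overline{S_\varphi}$ at the best phase, so that $G_{\max}\le|\eta_0|$. Equation (B4) and the Cauchy-Schwarz inequality give

$$
|\eta_0|^2\le r^2\,\overline{n^2}=r^2\big(1-\overline{|c|^2}\big)\le r^2(1-|\eta_0|^2).
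$$

This proves Eq. (5).

For Eq. (6), take the solution in Eq. (B5). Equations (B2) and (B4) give

$$
\eta^2\le r^2\,\overline{p(1-p)}\le r^2\,\overline p\,(1-\overline p),\qquad\overline p\ge\eta .
$$

If $\eta\le1/2$, then $\eta\le\min(1/2,r/2)\le F(r)$. If $\eta>1/2$, then $\overline p(1-\overline p)\le\eta(1-\eta)$, so $\eta\le r^2/(1+r^2)\le F(r)$.

### 3. Equality

For $u=re^{it}$, the dressed state has $c=re^{it}/\sqrt{1+r^2}$ and $n=-1/\sqrt{1+r^2}$. It attains Eq. (5).

For the tone (7), Eq. (B1) is solved by

$$
\alpha=\frac{r\,e^{it/2}}{\sqrt{1+r^2}},\qquad\beta=\frac{e^{ir^2t/2}}{\sqrt{1+r^2}}.\tag{B6}
$$

Here $\eta_0=\eta'=0$ and $\eta=r^2/(1+r^2)$.

## APPENDIX C: THE WEAK-DRIVE OPTIMUM

### 1. The waveform (8)

The first equation in (B1) holds by the definition of $u$. The second is equivalent to $\beta^*\dot\beta=-\alpha\dot\alpha^*$. Its real part follows from normalization, and its imaginary part from the phase chosen in Eq. (8).

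Here $z=\frac12+\eta e^{it}$. Writing $z=pe^{i\vartheta}$, we have $\frac14\le p\le\frac34$. Thus $\alpha$ is $2\pi$-periodic, and $\beta$ is $e^{i\chi t}$ times a $2\pi$-periodic function. By Green's theorem,

$$
\chi=\frac1{4\pi}\oint\frac{p\,d\vartheta}{1-p}=\frac1{4\pi}\iint_{|z-1/2|\le\eta}\frac{d^2z}{p(1-p)^2}.
$$

Since $p(1-p)^2\ge3/64$ on this disk, $0<\chi\le1/3$. Neither $\chi$ nor $2\chi$ is an integer, so $\eta_0=\eta'=0$. Equation (B3) then gives $G(\varphi)=\eta$. At small $\eta$, the two main lines are separated by $\chi\approx2\eta^2$.

By Eq. (B2), $|u|^2=4\eta^2/(1-n^2)$. The inequality $|n|\le2\eta$ gives the power bound stated below Eq. (8). The expansion $n=2\eta\cos t+O(\eta^2)$ gives

$$
r^2=4\eta^2\big[1+2\eta^2+O(\eta^3)\big].\tag{C1}
$$

### 2. No drive does better

Take any drive and the solution in Eq. (B5), with $\eta>0$ small. Put $g=\dot ze^{-it}=i\eta+h$, so that $\overline h=0$. Equation (B2) reads $|g|^2=|u|^2(1-n^2)/4$. Completing the square gives

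$$
\tfrac14|u|^2\ge2\eta\,\mathrm{Im}\,g-\eta^2(1-n^2)+|g-i\eta(1-n^2)|^2 .
$$

With $D=\overline{n^2}$, the average of this inequality is

$$
\tfrac14r^2\ge\eta^2(1+D)+\overline{|h+i\eta n^2|^2}.\tag{C2}
$$

We may assume $r^2\le4\eta^2(1+2\eta^2)$, since otherwise the required lower bound on $r$ already holds. Then $D\le2\eta^2$, and the last term of Eq. (C2) is at most $2\eta^4$. As $n^4\le n^2$, the rms value of $h$ is at most $2\sqrt2\,\eta^2$.

The function $\xi=ze^{-it}-\eta$ obeys $|\xi|\le2$, $\overline\xi=0$ and $\dot\xi=-i\xi+h$. Averaging the derivatives of $\xi^2$ and $|\xi|^2\xi$ gives

$$
\overline{\xi^2}=O(\eta^2),\qquad\overline{|\xi|^2\xi}=O(\eta^2),
$$

with constants independent of the drive. Next use the identity

$$
\tfrac14(1+n)^2=p^2=\eta^2+\eta(\xi+\xi^*)+|\xi|^2.\tag{C3}
$$

Its average gives $\overline{|\xi|^2}=\frac14+O(\eta)$, and hence $\overline{(\mathrm{Re}\,\xi)^2}=\frac18+O(\eta)$. Multiplying Eq. (C3) by $\xi$ before averaging gives $\overline{n\xi}=\eta/2+O(\eta^2)$. By the Cauchy-Schwarz inequality,

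$$
D\ge\frac{\big(\overline{n\,\mathrm{Re}\,\xi}\big)^2}{\overline{(\mathrm{Re}\,\xi)^2}}=2\eta^2+O(\eta^3).
$$

Equation (C2) now gives $r^2\ge4\eta^2[1+2\eta^2-O(\eta^3)]$. Inverting this inequality and Eq. (C1) proves Eq. (9).

## APPENDIX D: SHIFT-FREE DRIVES

### 1. Retracing

Let $U_\kappa$ be the propagator for $\kappa u$. Running an arc backward inverts its propagator. Working outward from the innermost pairs, a retraced drive therefore has $U_\kappa(T)=1$. In the same way, $U_\kappa(t_1)=U_\kappa(t_2)$ whenever $t_1$ and $t_2$ mark the same point on the two passages of a pair.

Conversely, let a phase-stepped drive be shift-free. The function $\mathrm{tr}\,U_\kappa(T)$ is entire in $\kappa$ and constant on an interval. It therefore equals $2$, its value at $\kappa=0$. Hence $U_\kappa(T)=1$ for real $\kappa$, and by analyticity for complex $\kappa$.

This matrix is a product of factors $\exp(i\kappa\ell_j\sigma_j/2)$. Here $\ell_j>0$ is the area of segment $j$, $\theta_j$ is its phase, and $\sigma_j=e^{i\theta_j}|3\rangle\langle4|+\mathrm{h.c.}$ Repeatedly merge neighboring factors with equal or opposite phases, and delete factors of zero area.

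Suppose that some factors remain. Set $\kappa=-ix$ and let $x\to+\infty$. Then $e^{-x\sum_j\ell_j/2}U_\kappa(T)$ tends to the ordered product of the projectors $(1+\sigma_j)/2$. That product has norm

$$
\prod_j\big|\cos[(\theta_{j+1}-\theta_j)/2]\big|>0,
$$

which contradicts $U_\kappa(T)=1$.

All factors therefore cancel. Each cancellation matches two opposite pieces of equal area, between which everything has already been removed. After finitely many subdivisions, these matches are the required nested pairs.

### 2. Proof of Eq. (10)

For a pair $e$, let $a_e$ be the duration of the gap between its two intervals. Let $b_e$ be the time from the start of the first interval to the end of the second. The pairs immediately inside $e$ are its children, and their values of $b$ sum to $a_e$. The values of $b$ for the outermost pairs sum to $T=2\pi M$. Also, $\sum_e(b_e-a_e)=T$.

Parametrize the arc of $e$ by its length $s$. A point of the arc is passed at times $t_1<t_2$, with speeds $u_j=|u(t_j)|$. The delay $\tau=t_2-t_1$ sweeps $[a_e,b_e]$, and

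$$
|d\tau|=(u_1^{-1}+u_2^{-1})\,ds,\qquad\sum_e\int(u_1+u_2)\,ds=r^2T.
$$

Take the solution in Eq. (B5). It has $z(t_1)=z(t_2)$, and $|dz/ds|\le1/2$ by Eq. (B2). Equation (B4) gives

$$
2T\eta=2\Big|\sum_e\int(e^{-it_1}-e^{-it_2})\frac{dz}{ds}\,ds\Big|\le\sum_e\int2\Big|\sin\frac\tau2\Big|\,ds .
$$

We use $2\le[(u_1+u_2)(u_1^{-1}+u_2^{-1})]^{1/2}$ and then the Cauchy-Schwarz inequality:

$$
2T\eta\le\sqrt{r^2T\,I},\qquad I=\sum_e\int_{a_e}^{b_e}\sin^2\frac\tau2\,d\tau=\frac T2+\frac12\sum_e(\sin a_e-\sin b_e).\tag{D1}
$$

Pauses are included in $I$, which can only increase it.

It remains to bound the last sum over all nestings. Define $N(x)=\lceil x/2\pi\rceil-1$ for $x>0$, and $N(0)=0$. For $x,y>0$,

$$
\sin(x+y)-\sin x-\sin y\le\tfrac{3\sqrt3}{2}\,[N(x+y)-N(x)-N(y)].\tag{D2}
$$

Both sides are $2\pi$-periodic in each variable, so it suffices to take $x,y\in(0,2\pi]$. With $\omega=(x+y)/2$, the left side equals

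$$
-4\sin\tfrac x2\,\sin\tfrac y2\,\sin\omega=2\sin\omega\,\big(\cos\omega-\cos\tfrac{x-y}2\big).
$$

If $x+y\le2\pi$, this is nonpositive and the bracket in Eq. (D2) is $0$. Otherwise the bracket is $1$, and the left side is at most $2|\sin\omega|(1+|\cos\omega|)\le3\sqrt3/2$. This proves Eq. (D2).

Equivalently, $\Phi(x)=\sin x-\frac{3\sqrt3}2N(x)$ is subadditive. Apply this to the children of every pair and to the outermost pairs. Each $b_e$ occurs exactly once, and $\Phi(0)=0$, so

$$
\Phi(T)+\sum_e\Phi(a_e)\le\sum_e\Phi(b_e).
$$

Since $\Phi(T)=-\frac{3\sqrt3}2(M-1)$ and $N(a_e)\le N(b_e)$, it follows that

$$
\sum_e(\sin a_e-\sin b_e)\le\tfrac{3\sqrt3}2(M-1).
$$

Thus $I\le C_M^2T$. Equation (D1) gives $2\eta\le C_Mr$, which is Eq. (10).

### 3. Sharpness

The waveform (11) has three kinds of pairs:

| Pair | Number | $[a_e,b_e]$ modulo $2\pi$ | Contribution of each to $I$ |
|---|---|---|---|
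| Block $B_1$ | $M$ | $[0,4\pi/3]$ | $2\pi/3+\sqrt3/4$ |
| End slots of $B_k$, $k\ge2$ | $M-1$ | $[2\pi/3,4\pi/3]$ | $\pi/3+\sqrt3/2$ |
| End slots of the period | $1$ | $[4\pi/3,2\pi]$ | $\pi/3-\sqrt3/4$ |

The total is $I=\pi M+\frac{3\sqrt3}4(M-1)=C_M^2T$. Since $\tau=2|t-m|$, we obtain

$$
\overline{|u|^2}=A^2C_M^2,\qquad\overline{ue^{-it}}=AC_M^2=C_Mr .
$$

The imaginary part of $ue^{-it}$ is odd about each $m$ and cancels.

At fixed $M$, $U=1+O(r)$ at all times, so $n(t)=n(0)+O(r)$. Equation (B4) gives $\eta_0=-C_Mr\,n(0)+O(r^2)$ for every initial state. With $\sigma_z=|3\rangle\langle3|-|4\rangle\langle4|$, this means

$$
\overline{S_\varphi}=-C_Mr\cos\varphi\;\sigma_z+O(r^2).\tag{D3}
$$

Hence $C_M$ cannot be lowered in Eq. (10).

For the drive $iu$, $\sin\varphi$ replaces $\cos\varphi$ in Eq. (D3). In the sequence of Sec. IV, let each pulse last $2\pi$. Let the first have propagator $V=e^{i\pi\sigma_x/4}$, where $\sigma_x=|3\rangle\langle4|+\mathrm{h.c.}$ The pulses change the mean power and $\overline{S_\varphi}$ by $O(1/L)$. As $L\to\infty$,

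$$
\overline{S_\varphi}\to-\tfrac12C_Mr\,\big(\cos\varphi\;\sigma_z+\sin\varphi\;V^\dagger\sigma_zV\big)+O(r^2).
$$

The two Pauli operators anticommute, so $G(\varphi)=C_Mr/2+O(r^2)$. Taking $L\to\infty$, then $r\to0$, then $M\to\infty$ gives $\liminf_{r\to0}G_{\rm sf}/r\ge C_\infty/2$. Equation (10) gives $G_{\rm sf}\le C_\infty r/2$. Together with Eq. (9), these prove Eq. (12).

For $\Delta_0=0$, $L\to\infty$ and $r\to0$, we have $\overline v\to(|3\rangle+V^\dagger|3\rangle)/2$. Its Bloch vector bisects the axes of $\sigma_z$ and $V^\dagger\sigma_zV$. Hence $w_\pm\to\frac12\cos^2(\pi/8)\,[1\mp\cos(\varphi-\pi/4)]$.

### 4. Derivation of Eq. (13)

Put $q=k/(k+1)$. The forward and return amplitudes are $\sqrt k$ and $k\sqrt k$, so $r^2=qk+(1-q)k^3=k^2$.

Consider a function that equals $e^{i\mu t}$ on the forward passage and is then retraced. With $x=q(\mu-1)$, its average against $e^{-it}$ is

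$$
q\int_0^1e^{2\pi ixs}\,ds+(1-q)\int_0^1e^{2\pi i(x+1)s}\,ds .
$$

Use Eq. (B6) with $\sqrt k$ in place of $r$. The functions $\alpha^2$, $\alpha\beta^*$ and $\beta^{*2}$ have $x=0$, $-k/2$ and $-k$, respectively. For even $k\ge4$, the average equals $q$ in the first case and vanishes in the other two.

Thus $\eta_0=\eta'=0$ and $\eta=q|\alpha|^2=q^2$. Equation (B3) then gives Eq. (13).

## REFERENCES

[1] M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. **77**, 633 (2005).

[2] J. A. Sedlacek *et al.*, Nat. Phys. **8**, 819 (2012).

[3] D. H. Meyer, P. D. Kunz, and K. C. Cox, Phys. Rev. Applied **15**, 014053 (2021).

[4] J. Hu *et al.*, arXiv:2201.10068.

[5] H.-J. Su *et al.*, arXiv:2601.19305.

[6] B. R. Mollow, Phys. Rev. A **5**, 2217 (1972).

[7] T. Joas, A. M. Waeber, G. Braunbeck, and F. Reinhard, arXiv:1702.06710.

[8] A. Stark *et al.*, arXiv:1706.04779.

[9] G. Wang, Y.-X. Liu, J. M. Schloss, S. T. Alsid, D. A. Braje, and P. Cappellaro, Phys. Rev. X **12**, 021061 (2022).

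[10] S.-X. Xiao and T. Wang, arXiv:2505.06034.

[11] S.-X. Xiao and T. Wang, arXiv:2601.20296.

[12] N. Aharon, I. Schwartz, and A. Retzker, arXiv:1808.02059.

[13] L. Sun, H. Wang, and C. Chen, arXiv:2611.07583.

[14] I. Solomon, Phys. Rev. Lett. **2**, 301 (1959).

[15] M. Hirose, C. D. Aiello, and P. Cappellaro, arXiv:1207.5729.

[16] D. Louzon *et al.*, arXiv:2410.15210.

[17] E. Barnes and S. Das Sarma, Phys. Rev. Lett. **109**, 060401 (2012).

[18] B. Hambly and T. Lyons, Ann. of Math. **171**, 109 (2010).

[19] S.-X. Xiao and T. Wang, arXiv:2407.17088.

[20] Q. Peng *et al.*, arXiv:2611.06181.
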